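# Unirationality of quotients of abelian threefolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every rationally connected quotient of a complex abelian threefold by a finite group is unirational. The group need not fix a point. Apart from quotients by reflection groups, the problem reduces to conic bundles, to del Pezzo fibrations of degree at least two, and to nine particular threefolds.

&nbsp;

Finite quotients of abelian varieties have long served as a test for the question of whether rationally connected varieties are unirational. The first to be understood were quotients by Weyl groups, which Looijenga [L] and Bernstein and Schwarzman [BS] identified with weighted projective spaces. Rains [R] extended this to all complex crystallographic reflection groups.

Groups without reflections have been treated one at a time. Write $E_\tau=\mathbb C/\mathbb Z[\tau]$ and $\omega=e^{2\pi i/3}$. The threefolds $E_\omega^3/\mu_6$ and $E_i^3/\mu_4$ were singled out by Ueno [U] and Campana [Ca]. Oguiso and Truong [OT] proved the first rational. The second was proved unirational by Catanese, Oguiso and Truong [COT], and then rational by Colliot-Thélène [CT]. The fourfold $E_\omega^4/\mu_6$ is unirational by [COV]. For an arbitrary finite group, Kollár and Larsen [KL] determined when the quotient is rationally connected. Whether it is then unirational remained open; see also the discussion in [Ka, §4].

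We answer this question affirmatively in dimension three (Theorem 4.1). The main observation is that such a quotient has a large endomorphism, so that any conic bundle structure on it forces unirationality. We do not settle the question in higher dimensions.

Here is the plan.

Section 1 collects the facts on crystallographic groups that we need and lists the basic elements of age less than one.

Section 2 treats quotients fibred by rational curves or rational surfaces.

In Section 3, we write down equations for nine special quotients.

Section 4 reduces the general case to the preceding ones.

## 1. The groups

### 1.1. Exceptional elements

Let a finite group $G$ act on an abelian variety $A$ with universal cover $V$. The lifts of its elements form a crystallographic group $\Gamma$ of affine maps of $V$, and $A/G=X_\Gamma:=V/\Gamma$. We write $\Lambda$ for the translation lattice of $\Gamma$ and $\bar\gamma$ for the linear part of $\gamma$. To prove $X_\Gamma$ unirational, we may replace $\Gamma$ by any subgroup of finite index.

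Orthogonality refers to an invariant polarisation. Thus the orthogonal complement of a *lattice subspace*, that is, of the tangent space of an abelian subvariety, is again a lattice subspace. If $V$ is an orthogonal sum of two invariant lattice subspaces, then $\Gamma$ acts on each of them through a crystallographic group.

The *support* of $\gamma$ is $V_\gamma=(\bar\gamma-1)V$. We say that $\gamma$ has *type* $(k_1,\dots,k_r)/n$ if its eigenvalues on $V_\gamma$ are $e^{2\pi ik_j/n}$, with $0<k_j<n$. Its *age* is $\sum k_j/n$. We call $\gamma$ *exceptional* if it has a fixed point and its age lies strictly between $0$ and $1$. A *reflection* is an element with a fixed point and one-dimensional support.

We use three known results.

**(A)** The variety $X_\Gamma$ is uniruled if and only if $\Gamma$ contains an exceptional element. Its maximal rationally connected fibration is induced by an equivariant quotient abelian variety of $A$ [KL, Theorem 2 and §2]. The base of this fibration is not uniruled [GHS]. Hence $X_\Gamma$ is rationally connected whenever the supports of the exceptional elements span $V$.

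**(B)** If $\Gamma$ is irreducible and generated by reflections, then $X_\Gamma$ is a weighted projective space [R]. A reducible reflection group is a product of irreducible ones. If the supports of the reflections of any $\Gamma$ span $V$, these reflections generate a subgroup of finite index, because it contains the translations $(\bar r-1)\Lambda$ for every reflection $r$.

**(C)** The irreducible finite groups generated by two reflections and preserving a lattice in $\mathbb C^2$ are, in the notation of [ST],
$$G(m,m,2),\quad G(m,1,2)\quad (m=3,4,6),\qquad G_4,\quad G_5,\quad G_8.$$
Each has a pair of orthogonal mirrors, except for $G(3,3,2)\cong S_3$ and $G_4\cong SL_2(\mathbb F_3)$. Only $G_4$, $G_5$ and $G_8$ are generated by two reflections of order greater than two. The mirrors of $G_8$ form one orbit. Those of $G_5$ form two orbits, exchanged by taking orthogonal complements.

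### 1.2. Basic types

We call an element with a fixed point *basic* if its type appears in Table 1. Eigenvalue lists of this kind go back to [KL].

| $\dim V_\gamma$ | type |
|---|---|
| 1 | any reflection |
| 2 | $(1,1)/3,\ \ (1,1)/4,\ \ (1,2)/5,\ \ (1,3)/8$ |
| 3 | $(1,1,1)/4,\ \ (1,1,1)/6,\ \ (1,1,2)/6,\ \ (1,2,3)/7,$ |
| | $(1,2,3)/8,\ \ (1,2,4)/9,\ \ (1,2,5)/12,\ \ (1,3,5)/12$ |

*Table 1. Basic types.*

**Proposition 1.1.** *If $\dim V\le3$, every exceptional element has a basic power.*

*Proof.* The eigenvalues of order $d$, together with their conjugates, make up complete sets of primitive $d$th roots of unity. So a type is a union of blocks of length one ($d=2,3,4,6$), two ($d=5,8,10,12$) or three ($d=7,9,14,18$).

The non-basic blocks of length three and age less than one are $(1,3,5)/14$, $(1,3,9)/14$, $(1,2,5)/9$, $(1,5,7)/18$ and $(1,5,11)/18$. Their powers with exponents $6,2,2,8,4$, respectively, are basic.

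Suppose there is a block of length two.

- If $d=5$ or $10$, a power of $\gamma^{12}$ has type $(1,2)/5$.
- If $d=8$ and there is an eigenvalue of order $3$ or $6$, then $\gamma^8$ is a reflection. The only other non-basic type is $(1,5)/8$, whose square is basic.
- If $d=12$, the non-basic types are $(1,5)$, $(1,4,5)$, $(1,7)$, $(1,3,7)$ and $(1,2,7)$, over $12$. We use the exponents $3,3,4,4,2$.

Finally, suppose all blocks have length one. If exactly one eigenvalue has order divisible by $3$, then $\gamma^4$ is a reflection. If exactly one has order $4$, then $\gamma^6$ is a reflection. The remaining non-basic types are $(1,1)$, $(1,1,3)$, $(1,2)$, $(1,4)$ and $(1,2,2)$, over $6$. We use the exponents $2,2,3,3,3$. $\square$

A basic type of length two or three has no real eigenvalue and no pair of conjugate eigenvalues. It therefore determines the complex structure on $\Lambda\cap V_\gamma$, and so determines the abelian variety $V_\gamma/(\Lambda\cap V_\gamma)$ up to equivariant isogeny. For the four types of length two, these varieties are
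$$E_\omega^2,\qquad E_i^2,\qquad\text{the simple surface with endomorphism algebra }\mathbb Q(\zeta_5),\qquad E_{\sqrt{-2}}^2. \tag{1}$$

From now on, $\dim V=3$.

## 2. Fibrations

### 2.1. Surfaces over $\mathbb C(t)$

Put $K=\mathbb C(t)$. A geometrically rational surface over $K$ has a Zariski dense set of $K$-points, by [GHS] and [K1, IV.6.10]. Such a surface is consequently $K$-unirational in each of the following cases:

- it is a del Pezzo surface of degree at least two ([M, Theorem 29.4], [STV]);
- it is a conic bundle over $\mathbb P^1$ with at most seven singular geometric fibres [KM];
- it is a geometrically irreducible cubic surface, possibly singular, which is not a cone [K2].

### 2.2. Conic bundles

**Proposition 2.1.** *Suppose $X=X_\Gamma$ has a dominant rational map $\pi$ to a rational surface $S$ whose general fibre is a rational curve. Then $X$ is unirational.*

*Proof.* If a unirational surface in $X$ dominates $S$, then $X$ is unirational, since base change to that surface produces a section. This is the criterion of Enriques. Assume that there is no such surface.

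Take $A=V/\Lambda$ and $G=\Gamma/\Lambda$, and choose $m>1$ with $m\equiv1\pmod{|G|}$. The translation parts of the action define a class in $H^1(G,A)$, which is killed by $m-1$. Hence some map $\mu(a)=ma+c$ commutes with $G$. It descends to a finite endomorphism of $X$.

We claim that $\mu$ sends general fibres of $\pi$ to fibres. Take $S=\mathbb P^2$. The preimage $Z$ of a general line is rational by Tsen's theorem, so $\pi\mu(Z)$ has dimension at most one. If $\pi\mu(F)$ were a curve for a general fibre $F$, all the surfaces $Z$ through $F$ would map to this curve. They sweep out $X$, which contradicts the dominance of $\pi\mu$.

Let $C\subset A$ be a component of the preimage of a very general fibre. By the claim, the curves $\mu^k(C)$ have bounded degree. On the other hand,
$$\deg(\mu^k|_C)\cdot\deg\mu^k(C)=m^{2k}\deg C,$$
and $\deg(\mu^k|_C)$ is the order of the stabiliser of $C$ in $A[m^k]$. So $C$ is invariant under infinitely many translations, and is a coset of an elliptic curve. There are only countably many elliptic subgroups of $A$. Hence one of them gives all the general fibres, and it is $G$-invariant.

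We thus have an invariant decomposition $V=\ell\oplus U$, where $\ell$ is tangent to the fibres. Birationally, $S=U/\Gamma_U$, where $\Gamma_U$ is the image of $\Gamma$ acting on $U$. The kernel of $\Gamma\to\Gamma_U$ acts on $\ell$ with quotient $\mathbb P^1$, so
$$X=(\mathbb P^1\times U)/\Gamma_U$$
for a homomorphism $\rho:\Gamma_U\to PGL_2(\mathbb C)$ with finite image. Let $\Lambda'$ be the lattice of translations in $\ker\rho$. By (A), $\Gamma_U$ contains an exceptional element.

Suppose that $\Gamma_U$ contains an exceptional element with support $U$, or two reflections with non-parallel mirrors. Let $W$ be the finite group generated by this element or pair. Replace $\Gamma_U$ by $\Lambda'\rtimes W$; the base stays rational by (A). If $W$ is cyclic, $S_3$ or $SL_2(\mathbb F_3)$, its Schur multiplier vanishes. Then $\rho$ lifts to $GL_2(\mathbb C)$, and the threefold is rational by Hilbert's Theorem 90. Otherwise, by (C), we may take the two mirrors to be orthogonal.

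In all remaining cases, then, $\Gamma_U$ contains a reflection whose support $\ell'$ is invariant. The map $S\to(U/\ell')/\Gamma_U\cong\mathbb P^1$ has general fibre $\mathbb P^1$, presented as a crystallographic quotient of $\ell'$. Such a quotient has at most four branch points, and the conic bundle is unramified away from them. The generic fibre of $X\to\mathbb P^1$ is therefore birational to a conic bundle over $\mathbb P^1_K$ with at most four singular fibres. It is unirational by Section 2.1. $\square$

**Corollary 2.2.** *Suppose $X_\Gamma$ is rationally connected and birational to a component of a hypersurface in $\mathbb A^4$. If the equation has total degree at most two in some two of the variables, or at most three in some three of them, then $X_\Gamma$ is unirational.*

*Proof.* Project to the remaining coordinates. If the projection is not dominant, the component is a cylinder over a curve or a point, and is rational. Otherwise take the Stein factorisation, whose base is rational.

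In the first case, Proposition 2.1 applies. In the second, the generic fibre is a geometrically irreducible surface of degree at most three in $\mathbb P^3_K$. Planes and quadrics are $K$-rational, and cubics other than cones are covered by Section 2.1. For a cubic cone, project from the vertex and apply Proposition 2.1. $\square$

### 2.3. Invariant planes

**Proposition 2.3.** *Let $U\subset V$ be an invariant plane spanned by supports of basic elements. If the linear action of $\Gamma$ on $V/U$ is non-trivial, then $X_\Gamma$ is unirational.*

*Proof.* Put $\ell=U^\perp$, and let $\Gamma_0$ be the kernel of the affine action of $\Gamma$ on $\ell$. It contains all basic elements supported in $U$. We first choose a subgroup $N\subset\Gamma_0$ that is normal in $\Gamma$ and cocompact on $U$.

If the supports of the reflections in $\Gamma_0$ span $U$, let $N$ be the group they generate. Otherwise there is a basic element $g$ with support $U$, and we put $N=\langle g\rangle(\Lambda\cap U)$. For the first three types in (1), $\bar g$ is central in $\bar\Gamma$, so $N$ is normal.

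For the type $(1,3)/8$ we shrink $\Gamma$. Let $P$ be a Sylow $2$-subgroup of $\bar\Gamma_0$ containing $\bar g$. The commutant of $\bar g$ on $(\Lambda\cap U)\otimes\mathbb Q$ is $\mathbb Q(\zeta_8)$, so the only elements of $P$ that are scalar on $U$ are $\pm1$. Hence $P/\{\pm1\}$ is cyclic or dihedral, and has a unique cyclic subgroup of order four. The normaliser of $P$ thus normalises $\langle\bar g\rangle$. By the Frattini argument, it acts non-trivially on $\ell$. We replace $\Gamma$ by the preimage of this normaliser.

The minimal resolution $Y$ of $U/N$ is rational by (A). We claim that it has no birational morphism to a del Pezzo surface of degree one.

If $N$ is a reflection group, then $Y$ is toric by (B). So are its smooth contractions, which proves the claim. In the other cases, $-K_Y\equiv\sum a_jD_j$, where the $D_j$ are exceptional curves of the resolution. Counting the fixed points of $g$ gives Table 2; all other singularities are Du Val.

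| type | curves with $a_j>0$ | $a_j$ | $\sum a_j$ | $K_Y^2$ |
|---|---|---|---|---|
| $(1,1)/3$ | nine $(-3)$-curves | $1/3$ | $3$ | $-3$ |
| $(1,1)/4$ | four $(-4)$-curves | $1/2$ | $2$ | $-4$ |
| $(1,2)/5$ | five chains $(-3,-2)$ | $2/5,\ 1/5$ | $3$ | $-2$ |
| $(1,3)/8$ | two chains $(-3,-3)$ | $1/2$ | $2$ | $-2$ |

*Table 2. The surfaces $Y$.*

A morphism $Y\to Z$ onto a del Pezzo surface of degree one would contract $4,5,3,3$ curves, respectively. Intersecting with $-K_Z$ shows that the coefficients of the surviving $D_j$ sum to at most $1$. This is impossible in each row:

- In the first and third rows, at least six and five curves, respectively, would be contracted.
- In the fourth row, two $(-3)$-curves would be contracted. Two blow-ups create them and two more have centres on the later one, giving at least four.
- In the second row, two $(-4)$-curves would be contracted, and the same count gives five blow-ups. At most two of these five have centres on the earlier curve, so a sixth is needed.

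The claim is proved.

Put $E=\ell/(\Lambda\cap\ell)$ and $H=\Gamma/\big(N\times(\Lambda\cap\ell)\big)$. Then $X_\Gamma$ is birational to $(Y\times E)/H$, and $E/H=\mathbb P^1$. The absolute Galois group of $K=\mathbb C(E/H)$ has cohomological dimension one, and is therefore projective [Se, I.5.9, II.3]. So its surjection onto $\operatorname{Gal}(\mathbb C(E)/K)$ lifts to $H$. Let $H'$ be the image of the lift and $C\to\mathbb P^1$ the associated $H'$-cover. There is an equivariant map $C\to E$.

Let $Z$ be an $H'$-equivariant minimal model of $Y$. If $Z$ has an invariant conic bundle, then $(Z\times E)/H'$ is fibred by rational curves over the rational surface $(\mathbb P^1\times E)/H'$. Proposition 2.1 then applies to the preimage of $H'$ in $\Gamma$.

Otherwise $Z$ is a del Pezzo surface, of degree at least two by the claim. The generic fibre of $(Z\times C)/H'\to\mathbb P^1$ is a $K$-form of $Z$. This threefold is unirational by Section 2.1, and it dominates $X_\Gamma$. $\square$

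## 3. The special quotients

### 3.1. Cyclic groups

**Theorem 3.1.** *If $\Gamma$ contains a basic element with support $V$, then $X_\Gamma$ is unirational.*

*Proof.* We may assume that $G$ is generated by this element. The quotient is rationally connected by (A). By Section 1.2, one model for each type is enough. Five of the models are Jacobians of the genus three curves $C=\{F=1\}$ in Table 3. The group $\mu_n$ acts with the indicated weights, and the type is read off from the holomorphic forms.

| type | $F$ | weights of $x,y$ | holomorphic forms |
|---|---|---|---|
| $(1,2,3)/8$ | $y^2-x^8$ | $1,4$ | $(1,x,x^2)\,dx/y$ |
| $(1,2,3)/7$ | $(y^2-x^8)/x$ | $1,4$ | $(1,x,x^2)\,dx/y$ |
| $(1,3,5)/12$ | $xy^2-x^6$ | $2,5$ | $(1,x,x^2)\,dx/(xy)$ |
| $(1,2,5)/12$ | $y^3-x^4$ | $3,4$ | $(1,x,y)\,dx/F_y$ |
| $(1,2,4)/9$ | $y^3-x^3y$ | $2,3$ | $(1,x,y)\,dx/F_y$ |

*Table 3. The curves.*

The Jacobian is birational to $\operatorname{Sym}^3C$. Its quotient is therefore birational to $\mathcal Z/\mathbb C^*$, where $\mathcal Z$ is the irreducible fourfold of unordered triples $D\subset\mathbb C^2$ on which $F$ is constant and non-zero.

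Any three linearly independent functions on $C$ remain independent on a general $D$. Once $\mathcal Z$ has been presented as a component of a hypersurface, we divide by coordinates freely: a component lying in a coordinate hyperplane would equal it and have rational quotient.

**Types $(1,1,1)/4$ and $(1,1,1)/6$.** These are the Ueno–Campana threefolds, treated in [COT] and [OT].

**Type $(1,1,2)/6$.** Take two copies of $y^2-x^3=1$ with weights $2,3$, and the curve $u^3+v^3=1$ with weights $2,2$. The quotient is birational to
$$\{y_1^2-x_1^3=y_2^2-x_2^3=u^3+v^3\}\subset\mathbb P(2,2,2,2,3,3).$$
With $r=y_1/y_2$, this becomes the family of cubic surfaces
$$x_1^3+u^3+v^3=r^2(x_2^3+u^3+v^3),$$
and Corollary 2.2 applies.

**Types $(1,2,3)/8$ and $(1,2,3)/7$.** Put $\varepsilon=0$ and $1$, respectively. Let $u=x^3+u_1x^2+u_2x+u_3$ vanish on $D$. On $D$ we can write $y\pm x^4=c_\pm P_\pm$, where
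$$P_-=x^2+a_1x+a_2,\qquad P_+=x^2+b_1x+b_2$$
are distinct and $a_2b_2\ne0$. Since $F$ is constant on $D$,
$$P_-P_+-\sigma x^\varepsilon=(x-e)\,u$$
for some $\sigma$ and $e$. Comparing coefficients gives
$$u_1=a_1+b_1+e,\qquad u_2=a_2+b_2+a_1b_1+eu_1,$$
$$u_3=a_1b_2+a_2b_1+eu_2\quad(\varepsilon=0),\qquad u_3=-a_2b_2/e\quad(\varepsilon=1).$$
The congruence $2x^4\equiv c_+P_+-c_-P_-\pmod u$ determines $c_\pm$, so $(P_-,P_+,e)$ determines $D$. It also says that $P_-,P_+,x^4$ are dependent modulo $u$. Hence $\mathcal Z$ is birational to a component of the hypersurface
$$(u_1^2-u_2)(a_1b_2-a_2b_1)-(u_1u_2-u_3)(b_2-a_2)+u_1u_3(b_1-a_1)=0. \tag{2}$$
This equation is not trivial: set $a_1=a_2=b_2=0$ if $\varepsilon=0$, and $a_1=b_1=a_2=0$ if $\varepsilon=1$. The variables $a_1,b_1,e$ have weight one, and $a_2,b_2$ have weight two. We set $e=1$.

For $\varepsilon=0$, equation (2) is a polynomial of weight five, hence at most quadratic in $(a_2,b_2)$. For $\varepsilon=1$, substitute $a_2=\lambda b_2$ and divide by $b_2$. The result is at most cubic in $(a_1,b_1,b_2)$. Corollary 2.2 applies in both cases.

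**Type $(1,3,5)/12$.** Describe $D$ by
$$x^3-e_1x^2+e_2x-e_3=0,\qquad y=v_1x^2+v_2x+v_3.$$
The weights of $v_1,e_1,v_2,e_2,v_3,e_3$ are $1,\dots,6$, and $v_1\ne0$. The coefficients of $x^2$ and $x$ in the reduction of $F$ modulo the cubic must vanish. This gives two equations, of weights $8$ and $10$. Set $v_1=1$.

The first equation reads $(1-2e_1)e_3+q=0$. Here $q$ does not involve $e_3$ and contains the term $2v_2v_3$. For weight reasons, $q$ is at most quadratic in $(v_2,e_2,v_3)$ and at most linear in $v_3$. If $1-2e_1$ vanishes identically on our threefold, Corollary 2.2 applies to $q=0$.

Otherwise we eliminate $e_3$. In the second equation, $e_3$ is multiplied only by a polynomial that is at most linear in $(v_2,e_2)$ and does not involve $v_3$. The other terms are at most cubic in $(v_2,e_2,v_3)$. The resulting equation is thus at most cubic in these three variables. It is non-trivial because it contains $v_3^2$, so Corollary 2.2 applies again.

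**Type $(1,2,5)/12$.** Here and in the next case, we use the coordinates of Delone and Faddeev [DF] on cubic algebras. Let $(\alpha,\beta)$ be the barycentre of $D$, and put $\xi=x-\alpha$, $\eta=y-\beta$. The functions $1,\xi,\eta$ form a basis of $\mathcal O_D$. Vanishing of the traces and associativity give
$$\xi^2=b\xi+a\eta+2P,\qquad \xi\eta=-c\xi-b\eta+ad-bc,\qquad \eta^2=d\xi+c\eta+2(c^2-bd),$$
where $P=b^2-ac$ and $a\neq0$. The six numbers $a,b,c,d,\alpha,\beta$ determine $D$. We obtain
$$\xi^3=3P\xi+2b^3-3abc+a^2d$$
and, modulo constants,
$$y^3\equiv3\beta d\,\xi+3(c^2+\beta c+\beta^2-bd)\,\eta .$$
Comparison with the coefficients of $x^4=(\xi+\alpha)^4$ yields
$$bd=c^2+\beta c+\beta^2-a(P+2\alpha^2),$$
$$(3\beta-a^2)d=5b^3-6abc+6b\alpha^2+12\alpha P+4\alpha^3.$$
These equations do not hold identically on the fourfold $\{b=3\beta-a^2=0\}$, so eliminating $d$ is birational on $\mathcal Z$.

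The weights of $a,b,\alpha,\beta,c$ are $2,3,3,4,4$. Set $a=1$. The remaining involution changes the signs of $b$ and $\alpha$, with invariants $\kappa=\alpha/b$ and $s=b^2$. The equation becomes
$$(3\beta-1)\big(c^2+\beta c+\beta^2+c-(1+2\kappa^2)s\big)=(5+12\kappa+6\kappa^2+4\kappa^3)s^2-(6+12\kappa)sc .$$
It is quadratic in $(s,c)$, and Corollary 2.2 applies.

**Type $(1,2,4)/9$.** Now $a$ has weight one, and we set $a=1$. Comparing $y^3$ with $x^3y$ gives
$$(\beta-\alpha)d=(\beta-c)(b^2-c+\alpha b+\alpha^2),$$
$$3(c^2+\beta c+\beta^2)=(\alpha-b)^3+3\alpha(\beta-c)+(3b+1)d .$$
The solutions with $\beta=\alpha$ form a set of dimension two. So $r=(\beta-c)/(\beta-\alpha)$ is a rational function on our threefold, and
$$c=\beta-r(\beta-\alpha),\qquad d=r(b^2-c+\alpha b+\alpha^2).$$
After these substitutions, the second equation is cubic in $(b,\alpha,\beta)$, with a non-zero term in $\alpha^3$. Corollary 2.2 applies. $\square$

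### 3.2. The group $G_4$

Choose coordinates on the reflection representation $U$ of $G_4$ such that $g=\operatorname{diag}(1,\omega)$ lies in the group and the ring of invariants is generated by
$$\Phi=u_1^4+8u_1u_2^3,\qquad T=u_1^6-20u_1^3u_2^3-8u_2^6 .$$
The form $\Psi=u_2(u_1^3-u_2^3)$ transforms by the determinant, and $\Phi^3-T^2=64\Psi^3$.

Let $B$ be the quotient of $U$ by an invariant lattice. It is unique up to equivariant isogeny, since $U$ is irreducible and not isomorphic to $\bar U$. Let $E$ be a curve of genus one on which $g$ acts with multiplier $\omega$, and on which the quaternion subgroup $Q_8$ acts through the full group of translations by two-torsion points. Taking a fixed point of $g$ as origin shows that $E$ is unique up to equivariant isomorphism.

**Proposition 3.2.** *The threefold $(B\times E)/G_4$ is unirational.*

*Proof.* Put $f_u(t)=t^3-3\Phi(u)t+2T(u)$. Let $\Sigma$ be the surface $w^6=f_u(t)$, where $u_1,u_2,w$ have weight one and $t$ has weight two. The group acts on $\Sigma$ through $u$. We show that $\Sigma$ dominates $B$ equivariantly, and then that $(\Sigma\times E)/G_4$ is rational.

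The identity
$$f_u(t)=(t+3u_1^2)^3-(3u_1t+5u_1^3+4u_2^3)^2$$
defines a rational map $\varphi$ from $\Sigma$ to the curve $E_0:\eta^2=\xi^3-1$, with $\xi=(t+3u_1^2)/w^2$. It satisfies $\varphi\circ g=\varphi$ and $\varphi\circ(-1)=-\varphi$. Its translates under $G_4$ therefore give an equivariant map $\Sigma\dashrightarrow E_0^4$. The tangent representation of $E_0^4$ is induced from $\langle-g\rangle$, and equals $U\oplus\bar U$. Since $E_0$ has multiplication by $\mathbb Z[\omega]$, we can project to the factor with tangent space $U$. This gives an equivariant map $\psi:\Sigma\dashrightarrow B$.

At a general point of the curve $u_2=0$, the vector $\partial/\partial u_2$ is an $\omega$-eigenvector of $g$. It is not killed by the other three translates of $\varphi$, because in them $u_1$ is replaced by a multiple of $u_1+2\omega^ju_2$. As $g$ has no eigenvalue $\omega$ on $\bar U$, the map $\psi$ is non-constant.

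Suppose its image were a curve. That curve would generate $B$, so $G_4$ would act faithfully on its normalisation. The cubic $f_u(t)$ is irreducible: its discriminant is not a square, so a root would be unique and would be an invariant quadratic form. Thus $\{w=0\}$ is an irreducible invariant divisor on $\Sigma$. All the translates of $\varphi$ send it to the origin, so it gives a point of the normalisation fixed by $G_4$. This is impossible, since $G_4$ is not cyclic. Hence $\psi$ is dominant.

For $E$ we take the curve $z^2=\Phi(v)$ in $\mathbb P(1,1,2)$, with $G_4$ acting on $v$. Indeed, $-1$ acts trivially, the elements of order four act without fixed points, and $g$ has multiplier $\omega$ at $(1:0:1)$. Set $\delta=u_1v_2-u_2v_1$, and consider the invariant functions
$$x=\frac{v_1\,\partial_1\Psi(u)+v_2\,\partial_2\Psi(u)}{\delta},\qquad y=\frac{16\,\Psi(u)^2z}{\delta^2},\qquad p=x^2-\Phi(u),\qquad q=f_u(x).$$
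They satisfy
$$y^2=q^2-4xpq+3p^3. \tag{3}$$

To check (3), note that its right-hand side is a quartic in $x$ with leading coefficient $\Phi(u)$. After multiplication by $\delta^4$, both sides are binary quartics in $v$. They agree at $v=u$ by Euler's formula. At $v=(1,0)$, writing $h=u_1^3-u_2^3$, we have
$$x=-3u_1^2,\qquad p=8u_1h,\qquad q=-16h^2,$$
and both sides of (3) equal $256h^4$. By invariance they agree on all four mirrors. Five points determine a binary quartic, which proves (3).

For general $u$, the function $x$ is a coordinate on the projective line of $v$. So $(\Sigma\times E)/G_4$ is birational to the variety with weighted homogeneous coordinates $x,y,p,q,w$ and $\tau=t-x$, subject to (3) and
$$w^6=\tau^3+3x\tau^2+3p\tau+q.$$
Set $\tau=1$. The remaining involution acts only on $w$, and we put $m=w^2$. Eliminating $x$ leaves
$$y^2=q^2+3p^3-\tfrac43\,pq\,(m^3-1-3p-q).$$
This is a cubic surface over $\mathbb C(m)$ with a double point at the origin, and so it is rational. $\square$

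## 4. Arbitrary groups

We can now assemble the pieces.

**Theorem 4.1.** *Let $A$ be a complex abelian threefold and $G$ a finite group of automorphisms of the variety $A$. If $A/G$ is rationally connected, then it is unirational.*

*Proof.* By (A) and Proposition 1.1, $\Gamma$ contains basic elements. By Theorem 3.1, we may assume that their supports all have dimension at most two. The span $V_0$ of these supports is invariant, and $(V/V_0)/\Gamma$ is rationally connected.

If $\dim V_0=1$, then $X_\Gamma$ is fibred by rational curves over a rational surface, and Proposition 2.1 applies. If $\dim V_0=2$, the linear action on $V/V_0$ is non-trivial, and Proposition 2.3 applies. So let $V_0=V$.

By (B), we may assume that the supports of the reflections do not span $V$. Then there is a basic element $g$ with two-dimensional support, and a basic element $g'$ with $V_{g'}\not\subset V_g$. Replace $\Gamma$ by $\langle g,g',\Lambda\rangle$, and let $L=V_g^\perp$ be the fixed line of $\bar g$.

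Suppose first that $g'$ is a reflection. The supports of its conjugates span a proper invariant subspace $U$. This subspace is not contained in $V_g$, so it contains $L$. If $U$ is a plane, then $g$ acts non-trivially on $V/U$. If $U=L$, then $V_g$ is invariant and $g'$ acts non-trivially on $V/V_g$. Proposition 2.3 applies either way.

Now suppose that $V_{g'}$ is a plane. Then $\ell=V_g\cap V_{g'}$ is a lattice line, so the two abelian surfaces contain a common elliptic curve. By (1), $g$ and $g'$ have the same type, and it is not $(1,2)/5$.

Nor is it $(1,3)/8$. In that case $\bar\Gamma$ would lie in $GL_3(k)$, with $k=\mathbb Q(\sqrt{-2})$. The degrees of the cyclotomic extensions of $k$ show that its order is $2^a$ or $3\cdot2^a$. The intersection of its Sylow $2$-subgroups therefore contains $\bar g^2$ and $\bar g'^2$. Irreducible $k$-representations of a $2$-group have degree a power of two, so this intersection preserves a line in $k^3$ and acts on it by $\pm1$. Both $\bar g^2$ and $\bar g'^2$ have eigenvalues $i,-i,1$. This line is then the fixed line of each, contradicting $V_g\ne V_{g'}$.

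So the common type is $(1,1)/3$ or $(1,1)/4$. Both elements preserve $\ell$, and act on $U=\ell^\perp$ as reflections with non-parallel mirrors. By (C), the group $W$ they generate on $U$ is abelian, $G_5$, $G_8$ or $G_4$. In the first three cases, we can replace $g'$ by a conjugate whose mirror is orthogonal to that of $g$. The linear parts then commute, and Proposition 2.3 applies to $\langle g,g',\Lambda\rangle$ and the plane $V_g$.

It remains to consider
$$W=G_4=\langle g,g'\mid g^3=g'^3=1,\ gg'g=g'gg'\rangle .$$
Take the intersection of the two mirrors as the origin of $U$, and put $B=U/(\Lambda\cap U)$. On $\ell$, the elements $g$ and $g'$ are rotations with multiplier $\omega$.

If their centres differ, choose a coordinate with $g(z)=\omega z$ and $g'(z)=\omega z+1$. The element $(gg'g)(g'gg')^{-1}$ acts trivially on $U$ and translates $\ell$ by $2\omega$. Hence $\Gamma$ contains the translations $2\mathbb Z[\omega]$, and $\langle g,g'\rangle$ acts on $B\times\mathbb C/2\mathbb Z[\omega]$ through $G_4$. The second factor is the curve $E$ of Section 3.2.

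If the centres coincide, then $G_4$ acts linearly on $B\times\ell/(\Lambda\cap\ell)\cong B\times E_\omega$. The projection $E=\mathbb C/2\mathbb Z[\omega]\to E_\omega$ is equivariant.

In both cases $(B\times E)/G_4$ dominates $X_\Gamma$, and Proposition 3.2 completes the proof. $\square$

**Remark.** Unirationality cannot be improved to rationality. Let $E_1,E_2,E_3$ be elliptic curves and $\epsilon_1,\epsilon_2$ a basis of $E_3[2]$. Let $G$ be generated by the involutions sending $(z_1,z_2,z_3)$ to
$$(-z_1,z_2,z_3+\epsilon_1),\qquad(z_1,-z_2,z_3+\epsilon_2),\qquad(z_1,z_2,-z_3).$$
The quotient is birational to the standard conic bundle $f_1(s)x^2+f_2(t)y^2=z^2$ over $S=\mathbb P^1\times\mathbb P^1$, where $f_j$ is the branch quartic of $E_j$. Its discriminant $\Delta$ has bidegree $(4,4)$, so $|2K_S+\Delta|$ is non-empty. Standard conic bundles over rational surfaces with this property are irrational, by a theorem of Shokurov [Sh].

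**Remark.** Dimension four brings new types. One is $(1,2,4,7)/15$, realised on the Jacobian of $y^3=x^5+1$. The quotient is rationally connected by (A), and we do not know whether it is unirational.

## References

[BS] J. Bernstein, O. Schwarzman, *Chevalley's theorem for complex crystallographic Coxeter groups*, Funct. Anal. Appl. 12 (1978).

[Ca] F. Campana, *Remarks on an example of K. Ueno*, in: Classification of Algebraic Varieties, Eur. Math. Soc., 2011.

[COT] F. Catanese, K. Oguiso, T. T. Truong, *Unirationality of Ueno–Campana's threefold*, Manuscripta Math. 145 (2014).

[COV] F. Catanese, K. Oguiso, A. Verra, *On the unirationality of higher dimensional Ueno-type manifolds*, Rev. Roumaine Math. Pures Appl. 60 (2015).

[CT] J.-L. Colliot-Thélène, *Rationalité d'un fibré en coniques*, Manuscripta Math. 147 (2015).

[DF] B. N. Delone, D. K. Faddeev, *The Theory of Irrationalities of the Third Degree*, Amer. Math. Soc., 1964.

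[GHS] T. Graber, J. Harris, J. Starr, *Families of rationally connected varieties*, J. Amer. Math. Soc. 16 (2003).

[Ka] I. Karzhemanov, *On one stable birational invariant*, arXiv:1307.5605.

[K1] J. Kollár, *Rational Curves on Algebraic Varieties*, Springer, 1996.

[K2] J. Kollár, *Unirationality of cubic hypersurfaces*, J. Inst. Math. Jussieu 1 (2002).

[KL] J. Kollár, M. Larsen, *Quotients of Calabi–Yau varieties*, in: Algebra, Arithmetic, and Geometry, Vol. II, Progr. Math. 270, Birkhäuser, 2009; arXiv:math/0701466.

[KM] J. Kollár, M. Mella, *Quadratic families of elliptic curves and unirationality of degree 1 conic bundles*, Amer. J. Math. 139 (2017).

[L] E. Looijenga, *Root systems and elliptic curves*, Invent. Math. 38 (1976).

[M] Yu. I. Manin, *Cubic Forms*, 2nd ed., North-Holland, 1986.

[OT] K. Oguiso, T. T. Truong, *Explicit examples of rational and Calabi–Yau threefolds with primitive automorphisms of positive entropy*, J. Math. Sci. Univ. Tokyo 22 (2015).

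[R] E. M. Rains, *Quotients of abelian varieties by reflection groups*, arXiv:2303.04786.

[Se] J.-P. Serre, *Galois Cohomology*, Springer, 1997.

[Sh] V. V. Shokurov, *Prym varieties: theory and applications*, Math. USSR Izv. 23 (1984).

[ST] G. C. Shephard, J. A. Todd, *Finite unitary reflection groups*, Canad. J. Math. 6 (1954).

[STV] C. Salgado, D. Testa, A. Várilly-Alvarado, *On the unirationality of del Pezzo surfaces of degree two*, J. London Math. Soc. 90 (2014).

[U] K. Ueno, *Classification Theory of Algebraic Varieties and Compact Complex Spaces*, Lecture Notes in Math. 439, Springer, 1975.
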